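# Root-$n$ Estimation for the Partial Functional Partially Linear Single-Index Model from Few Measurements per Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the finite-dimensional parameters in the partial functional partially linear single-index model when each of the $n$ curves is measured with error at only $m$ random times. We determine the minimax rate for all $2\le m\le n$, up to a logarithmic factor, and the exact order of $m$ at which root-$n$ estimation becomes possible. Two measurements per curve suffice if the slope function and the regression of the scalar covariates on the curve both have Sobolev smoothness above $1/4$. If either has smoothness below $1/4$, then $m$ must grow as an explicit power of $n$, however smooth the other one is. No lower bounds or spacing conditions are imposed on the eigenvalues. Above the threshold, our estimator is asymptotically normal with the covariance that corresponds to completely observed curves. The estimator is built on a one-pass stochastic approximation, and the lower bound is proved by information percolation.

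## 1. Introduction

In functional data analysis the unit of observation is a curve [15], but the curve itself is rarely seen. A longitudinal study, for example, records a biomarker with error at a few irregular visits. A basic question is how many records per subject are needed before the data are as informative as complete curves. The answer is known for the mean, the covariance and the principal components [4, 9, 24]. This paper answers it for the parameters of a semiparametric regression.

We work with the *partial functional partially linear single-index model* of Tang, Kong, Ruppert and Karunamuni [20],
$$
Y=\int_0^1a(t)X(t)\,dt+W^T\alpha_0+g(Z^T\beta_0)+\varepsilon. \tag{1.1}
$$
Here $W\in\mathbb R^q$ and $Z\in\mathbb R^d$, with $q\ge1$ and $d\ge2$. The slope $a$ and the link $g$ are unknown, and the target is $\theta_0=(\alpha_0^T,\beta_0^T)^T$. For each of $n$ independent subjects we observe $(Y,W,Z)$ and
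$$
T_l,\qquad X^*_l=X(T_l)+e_l,\qquad l=1,\dots,m, \tag{1.2}
$$
where the $T_l$ are random times and the $e_l$ are measurement errors.

Earlier work approaches this problem from two sides. The first is semiparametric. Model (1.1) contains the partially linear single-index model [5] and the partial functional linear model [18, 10]. Tang et al. [20] proved root-$n$ asymptotic normality for $\theta_0$ from complete curves, and suggested interpolating discrete records. For bounded $m$ the interpolation error does not vanish, and it acts as an error in a covariate. The root-$n$ results known to us with an infinite-dimensional slope all use complete or densely observed curves.

The second side is functional linear regression from discrete data. Yao, Müller and Wang [22] treated sparse designs. Zhou, Yao and Zhang [25] gave sampling frequencies at which the complete-data rate of Hall and Horowitz [8] is recovered. Recently Yan and Yao [21] obtained minimax rates from sparse to dense designs, and Sphabmixay [19] treated noisy grids. These results concern the slope or the prediction error. They do not say when the curve can be adjusted for accurately enough to estimate $\theta_0$ at the root-$n$ rate.

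Our answer involves three smoothness indices: $r$ for the curves, $s_1$ for the slope, and $s_2$ for the regression of the scalar covariates on the curve. Put
$$
k=\min\{(nm^2)^{1/(4r+1)},(nm)^{1/(4r)}\},\qquad \rho_i=(nm)^{-1/2}+k^{-2(r+s_i)},\qquad \tau=n\rho_1\rho_2 . \tag{1.3}
$$
For $s_1,s_2\neq1/4$, we show that the minimax rate for $\theta_0$ is
$$
n^{-1/2}+\sqrt{\rho_1\rho_2},
$$
up to a factor $\log^3(e+\tau)$. Root-$n$ estimation is therefore possible exactly when $\tau$ is bounded. This holds already for $m=2$ if $\min(s_1,s_2)>1/4$. If nothing is assumed about the regression of the scalar covariates on the curve, it requires $m$ of order $n$.

The estimator combines averaged stochastic approximation [17, 13, 2, 7] with two known devices: unbiased gradients formed from two noisy copies of a covariate [6], and removal of a nonparametric term by differencing [23]. The lower bound uses the information-percolation inequality of Polyanskiy and Wu [14] and Abbe and Boix-Adserà [1]. We apply it to a hidden chain of latent factors that resembles Nesterov's worst-case quadratic [12]. The number $1/4$ is familiar from quadratic functionals [3] and higher-order influence functions [16], and the difficulty caused by an unknown covariance appears in [11]. In the bilinear problems of [16], the root-$n$ condition involves the average of two smoothness indices. Here it involves their minimum.

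Section 2 constructs the estimator. Section 3 states the assumptions and the theorems, and Section 4 discusses what remains open. The Appendix contains the proofs.

## 2. One-pass profile estimation

Let $\langle\cdot,\cdot\rangle$ be the inner product of $L_2[0,1]$ and $|\cdot|$ the Euclidean norm. Put $\phi_1=1$ and $\phi_j(t)=\sqrt2\cos\{(j-1)\pi t\}$ for $j\ge2$. For real $u$ and a series $f=\sum_jf_j\phi_j$, define
$$
\|f\|_{(u)}^2=\sum_{j\ge1}j^{2u}f_j^2 .
$$
Fix $M\ge1$, and suppose that $Z$ lies in the unit ball. Let $\mathcal B$ be the set of unit vectors whose last coordinate is at least $1/M$. Let $\mathcal L$ be the set of functions $g$ on $[-1,1]$ such that $|g|$, $|g'|$ and the Lipschitz constant of $g'$ are at most $M$, and $\max|g'|\ge1/M$. We take $2\le m\le n$ throughout. Further measurements can be discarded without changing the rate.

With $m_0=\lfloor m/2\rfloor$, estimate the score $\xi_j=\langle X,\phi_j\rangle$ twice:
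$$
\xi_j^{(1)}=\frac1{m_0}\sum_{l=1}^{m_0}X_l^*\phi_j(T_l),\qquad \xi_j^{(2)}=\frac1{m_0}\sum_{l=m_0+1}^{2m_0}X_l^*\phi_j(T_l).
$$
For an exactly observed vector $D$, let $x=((\xi_j)_{j\le k},D^T)^T$. Define $x^{(1)}$ and $x^{(2)}$ in the same way from the estimated scores. Then
$$
F(b)=x^{(1)}(Y-b^Tx^{(2)}) \tag{2.1}
$$
is unbiased for $E\{x(Y-b^Tx)\}$. Given independent maps $F_1,\dots,F_N$ of this kind, we compute
$$
b_0=0,\qquad b_i=b_{i-1}+\Gamma F_i(b_{i-1}),\qquad \bar b=\frac1N\sum_{i=1}^Nb_i . \tag{2.2}
$$
The matrix $\Gamma$ is diagonal. Its entries equal a number $\eta\in(0,1]$ on the coordinates of $D$, and on the scores they are
$$
\Gamma_j=\frac{\eta\,m\,n^{-1/2}}{\sqrt m+\sqrt j\,\{1+\log\min(j,k/j)\}},\qquad j\le k. \tag{2.3}
$$

Divide the sample into $4d(d+4)+1$ small blocks of size $\lfloor n/\log n\rfloor$ and one large block containing the other subjects. Let $\eta_0>0$ be a small constant. The estimator is computed as follows.

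**Step 1.** Partition the unit ball into the Voronoi cells of a maximal $n^{-1/(16d)}$-separated set. Run (2.2) with the maps (2.1) on the first small block, taking $\eta=n^{-1/8}$ and letting $D$ consist of $W$ and the cell indicators of $Z$. The coefficients of the indicators in $\bar b$ define a step function $\hat\psi$. Choose $(\tilde g,\tilde\beta)\in\mathcal L\times\mathcal B$ to minimize $\int_{|z|\le1}\{\hat\psi(z)-g(z^T\beta)\}^2dz$. The function $\tilde g$ is kept fixed from now on.

**Step 2.** Take an unused block, of size $n'$, and put $U=Z^T\tilde\beta$. Cut $[-1,1]$ into $J=\lceil n^{(d+2)/(d+3)}\rceil$ intervals, called slices, that would be equally likely for $U$ if $Z$ were uniform on the ball. For an integer $2\le G\le\log n$, let $N=\lfloor n'(1-1/\log n)/G\rfloor$. Form $N$ groups by joining each of the first $N$ subjects to $G-1$ subjects in the same slice. These partners are taken in order and without replacement from the other $n'-N$ subjects. If they run out, put $\hat\alpha=0$ and $\hat\beta=\tilde\beta$, and omit Step 3.

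**Step 3.** Let the columns of $Q$ be an orthonormal basis of $\tilde\beta^\perp$, and put $D=(W^T,\tilde g'(U)Z^TQ)^T$. For two members of a group and any variable $A$, write $\Delta A=(A_1-A_2)/\sqrt2$. Let $F_i(b)$ be the average of
$$
\Delta x^{(1)}(\Delta Y-b^T\Delta x^{(2)})
$$
over all pairs in group $i$, and run (2.2). Denote the coefficients of $D$ in $\bar b$ by $(\hat\alpha,\hat\gamma)$, and put $\hat\beta=(\tilde\beta+Q\hat\gamma)/|\tilde\beta+Q\hat\gamma|$.

**Step 4.** Apply Steps 2 and 3 to each remaining small block with $G=2$ and $\eta=\eta_0$, replacing $\tilde\beta$ by $\hat\beta$ each time. Then apply them once to the large block, with $G$ and $\eta$ as specified in Section 3. The result is $\hat\theta=(\hat\alpha^T,\hat\beta^T)^T$.

**Remark 2.1.** Each subject is used once, so $Eb_i$ follows gradient descent for the true covariance, and no estimated covariance is inverted. The measurement noise accumulates through $\sum_j\Gamma_j^2$. Steps can therefore decay almost as slowly as $j^{-1/2}$, which corresponds to a penalty on $\|a\|_{(1/4)}^2$.

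**Remark 2.2.** The construction uses $r$ and $M$. The estimator in Theorem 3.1 does not use $s_1$ or $s_2$.

## 3. Asymptotic properties

Fix $r\ge1/2$, $s_1\ge0$ and $s_2\ge-r$. Write $\|\cdot\|_p$ for the $L_p$ norm of a random variable. Let $\mathcal H$ be the $L_2$ closure of $\{\langle f,X\rangle:f\in L_2[0,1]\}$. We denote by $\mathcal P$ the class of models (1.1)–(1.2) that satisfy the following conditions.

**Assumption 1.** $X$ is jointly measurable and centered, and $\sup_tEX(t)^4\le M$. For every $f\in L_2[0,1]$,
$$
E\langle f,X\rangle^4\le M(E\langle f,X\rangle^2)^2,\qquad E\langle f,X\rangle^2\le M\|f\|_{(-r)}^2 .
$$

**Assumption 2.** $\|a\|_{(s_1)}\le M$, $|\alpha_0|\le M$, $\beta_0\in\mathcal B$ and $g\in\mathcal L$.

**Assumption 3.** $Z$ has a density between $1/M$ and $M$ with respect to the uniform law on the unit ball, and $E|W|^4\le M$. For all $\xi\in\mathcal H$ and $c\in\mathbb R^q$,
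$$
E\operatorname{Var}(\xi+c^TW\mid Z)\ge(\|\xi\|_2^2+|c|^2)/M .
$$

**Assumption 4.** If $s_2>-r$, the projection on $\mathcal H$ of every square integrable variable $c^TW+\psi(Z)$ has the form $\langle w,X\rangle=\sum_jw_j\xi_j$, with $\|w\|_{(s_2)}\le M\|c^TW+\psi(Z)\|_2$. If $s_2=-r$, nothing is assumed.

**Assumption 5.** $E(\varepsilon\mid X,W,Z)=0$ and $E(\varepsilon^4\mid X,W,Z)\le M$. The $T_l$ are uniform on $[0,1]$. The $e_l$ are identically distributed and centered, with variance at most $M$. The $T_l$, the $e_l$ and $(X,W,Z,Y)$ are mutually independent.

Assumption 1 bounds the covariance only from above, and its eigenfunctions are unknown. Brownian motion satisfies it with $r=1$. Assumption 3 separates the three components of the model. Assumption 4 plays the role of Assumptions 1 and 7 of [20], but it allows $E(X\mid Z)\ne0$. Its series converges in $L_2$ by Assumption 1. Since only point values of $X$ are observed, we measure smoothness in a fixed basis, whereas [20] uses the eigenbasis. When the two bases agree, the coefficient conditions of [20] give $s_1=s_2=1$.

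**Theorem 3.1.** *Let $s_1,s_2\ne1/4$. There is $\eta_0>0$, depending only on $M,d,q$, with the following property. Use $G=2$ and $\eta=\eta_0$ on the large block. Then for every $\epsilon>0$ there is $C$ such that, for all large $n$ and all $2\le m\le n$,*
$$
\sup_{P\in\mathcal P}P\left\{|\hat\theta-\theta_0|>C\big(n^{-1/2}+\sqrt{\rho_1\rho_2}\big)\right\}\le\epsilon. \tag{3.1}
$$
*If $s_1$ or $s_2$ equals $1/4$, the same holds with $C\log n$ in place of $C$.*

The next theorem shows that no estimator improves on this by more than a logarithmic factor.

**Theorem 3.2.** *Let $M\ge12q^2$. There is $c>0$ such that, for all large $n$ and all $2\le m\le n$,*
$$
\inf_{\check\alpha}\sup_{P\in\mathcal P}P\left\{|\check\alpha-\alpha_0|\ge c\left(n^{-1/2}+\frac{\sqrt{\rho_1\rho_2}}{\log^3(e+\tau)}\right)\right\}\ge\frac14, \tag{3.2}
$$
*where the infimum is over all estimators. This remains true when $g$ and $\beta_0$ are known, $(X,W)$ is Gaussian, $\varepsilon$ is normal and independent of the covariates, and the $e_l$ are standard normal.*

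The logarithm in (3.2) is that of $\tau$ rather than $n$, so the two theorems locate the root-$n$ threshold exactly.

**Corollary 3.1.** *Let $s_1,s_2\ne1/4$, $s=\min(s_1,s_2)$ and $M\ge12q^2$. An estimator of $\theta_0$ that is root-$n$ consistent uniformly over $\mathcal P$ exists if and only if $\liminf m/n^\mu>0$, where*
$$
\mu=\max\left\{0,\ \frac{1-2s_1-2s_2}{8r+4s_1+4s_2},\ \frac{1-4s}{12r+8s+1},\ \frac{-s_2}{2r+s_2}\right\}. \tag{3.3}
$$
*In particular, $m=2$ suffices if $s>1/4$, and no bounded $m$ suffices if $s<1/4$.*

Table 1 lists four cases.

*Table 1. Minimax rates, up to the logarithm in (3.2), and the number of measurements per curve needed for the root-$n$ rate.*

| Smoothness | Rate | Measurements needed |
|---|---|---|
| $s_1,s_2>1/4$ | $n^{-1/2}$ | $2$ |
| $s_1>1/4,\ s_2=0$ | $n^{-1/2}+(nm)^{-1/4}(nm^2)^{-r/(4r+1)}$ | order $n^{1/(12r+1)}$ |
| $s_1=s_2=0$ | $n^{-1/2}+(nm^2)^{-2r/(4r+1)}$ | order $n^{1/(8r)}$ |
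| $s_1>1/4,\ s_2=-r$ | $(nm)^{-1/4}$ | order $n$ |

**Remark 3.1.** One measurement per curve is never enough. With $m=1$ and constant curves, $\mathcal P$ contains the normal errors-in-variables model, in which $\alpha_0$ is not identified.

We next show that above the threshold the discrete sampling costs nothing to first order. Let $\mathcal M$ be the sum of $\mathcal H$ and the space of square integrable functions of $Z^T\beta_0$. It is closed by Assumption 3. Let $R_0$ be the residual of $(W^T,g'(Z^T\beta_0)Z^T)^T$ after projection on $\mathcal M$. Put $\Omega=E(R_0R_0^T)$, and let $\Omega^+$ be its Moore–Penrose inverse.

**Theorem 3.3.** *Let $s_1,s_2\ne1/4$, and fix a model in $\mathcal P$ with $E(\varepsilon^2\mid X,W,Z)=\sigma^2$. Suppose that $m=m_n$ is such that $\tau\to0$. On the large block use $\eta=G^{-2}$, where $G\to\infty$, $G\le\log n$ and $G^6\tau\to0$. Then*
$$
\sqrt n(\hat\theta-\theta_0)\to_dN(0,\sigma^2\Omega^+). \tag{3.4}
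$$

**Remark 3.2.** For normal errors, $\varepsilon R_0/\sigma^2$ is the efficient score with complete curves. In the setting of [20], the matrix $\Omega_0$ of their Theorem 3.2 is a spline approximation of $\Omega$, written in coordinates on the sphere. If $s_1,s_2>1/4$, then $\tau\asymp1/m$, so (3.4) holds whenever $m\to\infty$, however slowly.

## 4. Summarizing remarks

We have found how densely a functional covariate must be sampled for root-$n$ estimation in model (1.1). Under mild smoothness the individual curves need not be recoverable at all, since two noisy values of each are enough. Without that smoothness the required number grows polynomially. It then depends on the relation between the curve and the scalar covariates as well as on the slope.

Several questions remain. We have not determined the exact logarithmic factor below the threshold, or the threshold when one index equals $1/4$. For bounded $m$ we have proved the rate but not a limit law. The upper bounds use random times with a known distribution, and they do not cover a common grid. Finally, the unbiased map (2.1) relies on squared loss, so the quantile model proposed in [20] would need a different method.

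## Appendix: Proofs

Constants $C$ and $c$, and those implied by $\lesssim$, depend only on $M,d,q,r,s_1,s_2$. The symbol $O_p$ is uniform in $P\in\mathcal P$ and in $m$. We write $(v,f)=E(vf)$. For a data-dependent vector $b$, the expressions $(v,b^Tx)$ and $\|v-b^Tx\|_p$ are evaluated with $b$ held fixed. The matrix $\Pi$ is the projection on the score coordinates, and $\|\cdot\|_F$ is the Frobenius norm.

Let $x$ be a square integrable random vector. Put $K=E(xx^T)$, $S=K+\Pi/m$, and
$$
\nu=\operatorname{tr}(\Gamma K)+N\|\Gamma\Pi/m\|_F^2,\qquad \lambda=N\|\Gamma\Pi/m\|_{\rm op}.
$$
For $v\in L_2$, define
$$
B(v)=\min_b\left\{\|v-b^Tx\|_2^2+N^{-1}b^T\Gamma^{-1}b\right\},
$$
and define vectors $v_i$ by $v_0=0$ and $v_i=v_{i-1}+\Gamma E\{x(v-v_{i-1}^Tx)\}$. Note that $\sqrt B$ is a seminorm bounded by $\|\cdot\|_2$.

**Lemma A.1.** *Let $f\in L_2$ and $\kappa\ge1$. Let $F_1,\dots,F_N$ be i.i.d. random affine maps with*
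$$
EF_i(b)=E\{x(f-b^Tx)\},\qquad \operatorname{Cov}F_i(b)\preceq\kappa(1+b^TSb)S. \tag{A.1}
$$
*Suppose that $4\kappa\nu\le1$, and put $M_f=1+\|f\|_2^2+2\lambda B(f)$. Then the following hold for $v\in L_2$ and $0\le i\le N$.*

*(i) $\|v_i^Tx\|_2\le\|v\|_2$ and $|\Pi v_i|^2/m\le2\lambda B(v)$. The numbers $\|v-v_i^Tx\|_2^2$ are nonincreasing, and their average over $0\le i<N$ is at most $2B(v)$.*

*(ii) The iterates (2.2) satisfy $Eb_i=f_i$, $E(1+b_i^TSb_i)\le2M_f$ and $\operatorname{tr}(S\operatorname{Cov}b_i)\le4\kappa\nu M_f$.*

*(iii) Let $\mathcal E_i$ be $F_i(b_{i-1})$ minus its conditional mean given the past. Then*
$$
(v,\bar b^Tx-f)=\mathrm{bias}+\frac1N\sum_{i=1}^Nv_{N-i+1}^T\mathcal E_i, \tag{A.2}
$$
*where the bias is nonrandom and at most $2\sqrt{B(v)B(f)}$ in absolute value. The last term has variance at most $2\kappa N^{-1}M_f\{\|v\|_2^2+2\lambda B(v)\}$.*

**Proof.** The operator $\mathcal Tv=x^T\Gamma E(xv)$ on $L_2$ is self-adjoint. Since $\operatorname{tr}(\Gamma K)\le1$, we have $0\preceq\mathcal T\preceq I$. The ridge formula gives $B(v)=(v,(I+N\mathcal T)^{-1}v)$. Put $p_i(z)=\sum_{l<i}(1-z)^l$. For $0\le z\le1$ and $i\le N$,
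$$
zp_i(z)\le1,\qquad p_i(z)\le2N/(1+Nz).
$$
By induction, $v-v_i^Tx=(I-\mathcal T)^iv$ and $v_i=\Gamma E\{x\,p_i(\mathcal T)v\}$. Hence
$$
v_i^T\Gamma^{-1}v_i=(v,\mathcal Tp_i(\mathcal T)^2v)\le2NB(v),\qquad \sum_{i<N}\|(I-\mathcal T)^iv\|_2^2\le(v,p_N(\mathcal T)v)\le2NB(v).
$$
This proves (i).

The recursion gives $Eb_i=f_i$ and
$$
b_i-f_i=\sum_{l=1}^i(I-\Gamma K)^{i-l}\Gamma\mathcal E_l. \tag{A.3}
$$
Let $M_*=\max_{i\le N}E(1+b_i^TSb_i)$, which is finite by induction. The $\mathcal E_l$ are martingale differences with $\operatorname{Cov}\mathcal E_l\preceq\kappa M_*S$. Put $A=\Gamma^{1/2}K\Gamma^{1/2}$, $\Lambda=\Gamma\Pi/m$ and $P_l=(I-A)^l$. Then $(I-\Gamma K)^l\Gamma=\Gamma^{1/2}P_l\Gamma^{1/2}$, so
$$
\begin{aligned}
\operatorname{tr}(S\operatorname{Cov}b_i)&\le\kappa M_*\sum_{l<N}\|P_l^{1/2}(A+\Lambda)P_l^{1/2}\|_F^2\\
&\le2\kappa M_*\sum_{l<N}\big(\|AP_l\|_F^2+\|\Lambda\|_F^2\big)\le2\kappa\nu M_* .
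\end{aligned}
$$
The last step uses $\sum_{l\ge0}z^2(1-z)^{2l}\le z$. By (i), $1+f_i^TSf_i\le M_f$. Thus $M_*\le M_f+M_*/2$, and (ii) follows.

Averaging (A.3) and using $v_i=\sum_{l<i}(I-\Gamma K)^l\Gamma E(xv)$ gives (A.2). The bias is $-N^{-1}(v,(I-\mathcal T)p_N(\mathcal T)f)$. The operator $N^{-1}(I-\mathcal T)p_N(\mathcal T)$ lies between $0$ and $2(I+N\mathcal T)^{-1}$, so the bound on the bias follows from the Cauchy–Schwarz inequality. The variance is at most $\kappa M_*N^{-1}\max_iv_i^TSv_i$. $\square$

The next two lemmas apply to the single subjects of Step 1. They also apply, with $\Delta x$ in place of $x$, to a pair of subjects who are i.i.d. given their common slice and each have the population law. For such a pair, $\|\Delta A\|_2\le\|A\|_2$ and $\|\Delta A\|_4\le\sqrt2\|A\|_4$.

**Lemma A.2.** *If $N\le n$ and $E|D|^2\lesssim1$, then $\nu\lesssim\eta$ and $\lambda\le\eta N(nm)^{-1/2}$. If $\|w\|_{(s_i)}\lesssim1$ and $s_i\ne1/4$, then*
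$$
B(\langle w,X\rangle+c^TD)\lesssim\frac n{\eta N}\left(\rho_i+\frac{|c|^2}n\right).
$$
*If $s_i=1/4$, the bound holds with an additional factor $\log n$.*

**Proof.** Put $d_j=\sqrt j\{1+\log\min(j,k/j)\}$. Summation over geometric blocks shows that $\sum_{j\le k}d_j^{-2}$ is bounded by an absolute constant. Also $\Gamma_j\le\eta\sqrt{m/n}\le\eta$. These facts give the bounds on $\nu$ and $\lambda$.

In the definition of $B$, take $b=((w_j)_{j\le k},c)$. By Assumption 1 the squared approximation error is $O(k^{-2(r+s_i)})$. The penalty is at most a constant times
$$
\frac n{\eta N}\left\{(nm)^{-1/2}\max_{j\le k}j^{-2s_i}+\frac1{m\sqrt n}\max_{j\le k}d_jj^{-2s_i}+\frac{|c|^2}n\right\}.
$$
The second maximum is $O(1)$ if $s_i>1/4$, $O(k^{1/2-2s_i})$ if $s_i<1/4$, and $O(\log n)$ if $s_i=1/4$. By (1.3), both $(nm)^{-1/2}$ and $\sqrt k/(m\sqrt n)$ are at most $k^{-2r}$. The claim follows. $\square$

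**Lemma A.3.** *Let $A_1,A_2$ be functions of the variables $(X,W,Z,Y)$ of the subject or pair. For all vectors $u$ and $b$,*
$$
E\left[\{A_1+u^T(x^{(1)}-x)\}^2\{A_2+b^T(x^{(2)}-x)\}^2\right]\lesssim\left(\|A_1\|_4^2+\frac{|\Pi u|^2}m\right)\left(\|A_2\|_4^2+\frac{|\Pi b|^2}m\right).
$$

**Proof.** Given these variables, $x^{(1)}-x$ and $x^{(2)}-x$ are independent and centered. Put $f=\sum_{j\le k}u_j\phi_j$. For one subject, the conditional variance of $u^T(x^{(1)}-x)$ is at most $m_0^{-1}\int f^2(X^2+M)$. By Minkowski's inequality, the $L_2$ norm of this quantity is $O(|\Pi u|^2/m)$. For a pair, the conditional variance is the average of two such terms. The same bounds hold for $b$. Take the conditional expectation and apply the Cauchy–Schwarz inequality. $\square$

**Lemma A.4.** *Put $\epsilon_n=n^{-1/\{8d(d+4)\}}$. The estimators of Step 1 satisfy $|\tilde\beta-\beta_0|+\sup|\tilde g'-g'|=O_p(\epsilon_n)$.*

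**Proof.** There are $J_0\asymp n^{1/16}$ cells. Each has diameter at most $2n^{-1/(16d)}$ and probability at least $c/J_0$. Assumption 3 and the triangle inequality give
$$
\|\xi\|_2+|c|+\|\psi(Z)\|_2\lesssim\|\xi+c^TW+\psi(Z)\|_2,\qquad\xi\in\mathcal H. \tag{A.4}
$$
It follows that $\|u^Tx\|_4\lesssim J_0^{1/4}\|u^Tx\|_2$. By Lemma A.3, condition (A.1) holds with $f=Y-\varepsilon$ and $\kappa\lesssim J_0$. Moreover, $\kappa\nu\lesssim n^{-1/16}\to0$.

Since $r\ge1/2$ and $s_1\ge0$, we have $\rho_1\lesssim n^{-1/3}$. Let $\psi_0$ be a step function within $Cn^{-1/(16d)}$ of $g(z^T\beta_0)$. Lemma A.2 gives
$$
B(f)\lesssim n^{-1/(8d)}+n^{1/8}(\log n)^2(n^{-1/3}+J_0/n)\lesssim n^{-1/(8d)} .
$$
By Lemma A.1(i)–(ii) and (A.4), $\|(E\hat\psi-\psi_0)(Z)\|_2^2\lesssim n^{-1/(8d)}$.

Take a basis of the step functions that is orthonormal under the law of $Z$. By (A.4) and the Riesz representation theorem, each coordinate of $\hat\psi$ in this basis equals $(v,\bar b^Tx)$ for some $v$ with $\|v\|_2\lesssim1$. By Lemma A.1(iii), its variance is $O\{J_0(1+\lambda)^2/N\}=O(J_0n^{-1/4})$. The sum of these variances is $O(n^{-1/8})$. Hence $H(z)=\tilde g(z^T\tilde\beta)-g(z^T\beta_0)$ satisfies $\int_{|z|\le1}H^2=O_p(n^{-1/(8d)})$.

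The gradient of $H$ is bounded and Lipschitz. Put $\varpi=\max|\nabla H|$. There is a ball of radius $c\varpi$ inside the unit ball on which the derivative of $H$ in a fixed direction is at least $\varpi/2$. Thus $\int H^2\gtrsim\varpi^{d+4}$, and $\varpi=O_p(\epsilon_n)$.

Evaluating $\nabla H$ where $|g'(z^T\beta_0)|\ge1/M$ gives $\min_\pm|\tilde\beta\pm\beta_0|\lesssim\varpi$. Since $|\tilde\beta+\beta_0|\ge2/M$, we obtain $|\tilde\beta-\beta_0|\lesssim\varpi$. Evaluating $\nabla H$ at $z=u\beta_0$ then gives $|\tilde g'(u)-g'(u)|\lesssim\varpi$. $\square$

In Step 2, extend the supply of partners to an infinite i.i.d. sequence. The groups are then i.i.d., and the members of a group are i.i.d. given its slice. Every slice has probability of order $1/J$, so its expected number of first members is at least $cn^{1/(d+3)}/\log^2n$. Its expected number of available partners exceeds the expected demand by a factor of at least $1+1/\log n$. By Chernoff's inequality and a union bound, the extension is needed with probability tending uniformly to zero. We may therefore work with i.i.d. groups.

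**Lemma A.5.** *There is $\eta_0>0$, depending only on $M,d,q$, with the following property. Fix a unit vector $\tilde\beta$ and $\tilde g\in\mathcal L$, and let $\eta\le\eta_0$ and $s_1,s_2\ne1/4$. Then the output of Step 3 satisfies*
$$
E\big(|\hat\alpha-\alpha_0|^2+|\hat\beta-\beta_0|^2\big)\lesssim\Big(\frac n{\eta N}\Big)^2\Big(\frac1n+\rho_1\rho_2\Big)+\tilde\epsilon^{\,2},
$$
*where $\tilde\epsilon=|\tilde\beta-\beta_0|\,(|\tilde\beta-\beta_0|+\sup|\tilde g'-g'|)$. If some $s_i=1/4$, replace $\rho_i$ by $\rho_i\log n$.*

**Proof.** We first show that, for $\xi\in\mathcal H$, $c=(c_1,c_2)\in\mathbb R^q\times\mathbb R^{d-1}$ and any square integrable $\psi(U)$,
$$
\|\xi\|_2+|c|+\|\psi(U)\|_2\lesssim\|\xi+c^TD+\psi(U)\|_2. \tag{A.5}
$$
By (A.4), it suffices to bound $\|\tilde g'(U)Z^TQc_2+\psi(U)\|_2$ from below by a multiple of $|c_2|$. We may replace the law of $Z$ by the uniform law. Under that law, $Q^TZ$ given $U$ is centered with covariance $(1-U^2)I/(d+1)$. Also $|\tilde g'|\ge1/(2M)$ on an interval of length $1/(2M^2)$. This proves (A.5).

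The norm $\|\Delta A\|_2$ equals the distance from $A$ to the functions of the slice. Hence (A.5) and Assumption 1 imply
$$
\|\Delta(\xi+c^TD)\|_4\lesssim\|\Delta(\xi+c^TD)\|_2. \tag{A.6}
$$
The variance of an average over pairs is at most the second moment for one pair. By Lemma A.3, condition (A.1) therefore holds for the regressor $\Delta x$, with $f=\Delta(Y-\varepsilon)$ and $\kappa$ depending only on $M,d,q$. By Lemma A.2 we can choose $\eta_0$ so that $4\kappa\nu\le1$.

Put $c_0=(\alpha_0^T,\beta_0^TQ)^T$. We have
$$
Z^T\beta_0-U=Z^TQQ^T\beta_0-\tfrac12|\tilde\beta-\beta_0|^2U .
$$
A Taylor expansion of $g$ then gives
$$
f=\Delta(\langle a,X\rangle+c_0^TD)+\zeta,\qquad|\zeta|\lesssim\tilde\epsilon+|\Delta U| .
$$
Under the uniform law, $U$ has density proportional to $(1-u^2)^{(d-1)/2}$. So every slice has length $O(J^{-2/(d+1)})$. The lengths sum to $2$, and each slice has probability $O(1/J)$. Consequently,
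$$
\|\zeta\|_2^2\lesssim\tilde\epsilon^{\,2}+n^{-(d+2)/(d+1)},\qquad\|\zeta\|_\infty\lesssim\tilde\epsilon+J^{-2/(d+1)}. \tag{A.7}
$$

Project $D$ on the sum of $\mathcal H$ and the functions of the slice. Write the residual as $R=D-\xi-\psi(U)$, where $\xi$ and $\psi$ are now vectors, and put $\Sigma=E(RR^T)$. By (A.5), the quantities $\|\Sigma^{-1}\|_{\rm op}$, $\|\xi\|_2$ and $\|\psi(U)\|_2$ are bounded. Since $R$ is orthogonal to $\mathcal H$, the vector $\xi$ is the projection of $D-\psi(U)$ on $\mathcal H$. Thus Assumption 4 applies to each coordinate of $\xi$.

Let $v$ be a coordinate of $\Sigma^{-1}\Delta R=\Sigma^{-1}\Delta(D-\xi)$, and put $L_0=n/(\eta N)$. Since $\rho_i\ge1/n$, Lemma A.2 gives
$$
B(f)\lesssim L_0\rho_1+\|\zeta\|_2^2,\qquad B(v)\lesssim\min(1,L_0\rho_2). \tag{A.8}
$$
When $s_2=-r$, the second bound is just $B(v)\le\|v\|_2^2\lesssim1$, because then $\rho_2\ge1$.

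The vector $\Delta R$ is orthogonal to $\Delta\mathcal H$, and $E(\Delta R\,\Delta D^T)=\Sigma$. Therefore $(v,\bar b^T\Delta x-f)$ is the corresponding coordinate of $(\hat\alpha^T,\hat\gamma^T)^T-c_0$, minus $(v,\zeta)$. By Lemma A.1(iii), the mean squared error of that coordinate is at most a constant times
$$
\|\zeta\|_2^2+B(f)B(v)+N^{-1}\{1+\lambda B(f)\}\{1+\lambda B(v)\}.
$$
Since $\lambda/N\le(nm)^{-1/2}\le\min(\rho_1,\rho_2)$ and $\lambda^2/N\le1$, this is $O(\|\zeta\|_2^2+N^{-1}+L_0^2\rho_1\rho_2)$.

Finally, $\hat\beta$ is the projection of $\tilde\beta+Q\hat\gamma$ on the unit ball. Hence $|\hat\beta-\beta_0|\le|\hat\gamma-Q^T\beta_0|+|\tilde\beta-\beta_0|^2/2$. $\square$

**Proof of Theorem 3.1.** Let $r_n=n^{-1/2}+\sqrt{\rho_1\rho_2}$, multiplied by $\log n$ if some $s_i=1/4$. Since $\rho_1\lesssim n^{-1/3}$ and $\rho_2\le2$, we have $r_n\log n=o(\epsilon_n)$.

Apply Lemma A.5 to each block conditionally on the preceding ones, starting from Lemma A.4. An index error $O_p(e_n)$ with $e_n\lesssim\epsilon_n$ becomes $O_p(r_n\log n+e_n\epsilon_n)$ after one small block. Since $\epsilon_n^{4d(d+4)}=n^{-1/2}$, the index that enters the large block satisfies
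$$
|\tilde\beta-\beta_0|=O_p(r_n\log n). \tag{A.9}
$$
On the large block $N\asymp n$. The final error is therefore $O_p(r_n+r_n\epsilon_n\log n)=O_p(r_n)$. $\square$

The next lemma is a version of the information-percolation inequality [1, 14]. We include its short proof.

**Lemma A.6.** *Let the vertices of a finite multigraph carry independent uniform signs $\omega_u$. For each edge $e=\{u,u'\}$ we observe $\mu_e\omega_u\omega_{u'}$ plus independent $N(0,\sigma_e^2)$ noise. For two vertices $y$ and $w$, put $\Theta=\omega_y\omega_w$. Then*
$$
E\{E(\Theta\mid\text{observations})^2\}\le P(y\leftrightarrow w).
$$
*The right side is the probability that $y$ and $w$ are connected when the edges are opened independently with probabilities $p_e=\min(1,\mu_e^2/\sigma_e^2)$.*

**Proof.** Replace the observations, one edge at a time, by observations that reveal the product $\varsigma=\omega_u\omega_{u'}$ with probability $p_e$ and otherwise reveal nothing. We show that no replacement decreases the left side.

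Condition on all the other current observations. The conditional mean of $\Theta$ given $\varsigma$ is affine in $\varsigma$. Given $\varsigma$, the observation on $e$ is independent of $\Theta$. It is therefore enough to compare the two values of
$$
\operatorname{Var}\{E(\varsigma\mid\text{observation on }e)\}/\operatorname{Var}\varsigma,
$$
assuming $\operatorname{Var}\varsigma>0$. After the replacement this ratio is $p_e$. Before it, let $\pi=P(\varsigma=1)$ and let $f_\pm$ be the two normal densities. The ratio is at most one, and it equals
$$
\pi(1-\pi)\int\frac{(f_+-f_-)^2}{\pi f_++(1-\pi)f_-}\le\int(\sqrt{f_+}-\sqrt{f_-})^2\le\frac{\mu_e^2}{\sigma_e^2}.
$$
Here we used $\pi(1-\pi)(\sqrt{f_+}+\sqrt{f_-})^2\le\pi f_++(1-\pi)f_-$.

After all replacements, $\Theta$ is known if $y\leftrightarrow w$. Otherwise its conditional mean is zero, as is seen by changing all signs in the component of $y$. $\square$

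**Proof of Theorem 3.2.** Take $g(u)=u$ and $\beta_0=(0,\dots,0,1)^T$. Let $Z$ be uniform and independent of $(X,W,\varepsilon)$, and write $Y$ for the response minus $Z^T\beta_0$. The coordinates of $W$ after the first are independent standard normal with zero coefficients, so we treat $W$ as scalar. The $e_l$ are standard normal.

The term $n^{-1/2}$ follows from the usual two-point argument with $X=0$, standard normal $W$ and $\varepsilon$, and $\alpha_0=\pm cn^{-1/2}$. For the other term, put
$$
L=\lceil\log(e+\tau)\rceil,\qquad h_0=(nm)^{-1/4},\qquad h_i=k^{-(r+s_i)}/L\quad(i=1,2).
$$
Then
$$
\sqrt{\rho_1\rho_2}\le2L^2\max(h_0^2,\,h_1h_2,\,h_0h_2,\,h_1h_0),
$$
and $h_0^2\le n^{-1/2}$. It suffices to prove lower bounds of order $h_1h_2/L$, $h_0h_2/L$ and $h_1h_0/L$. We call these cases (a), (b) and (c). If $k=(nm)^{1/(4r)}$, then $h_1\le h_0$, and only case (b) is needed.

*Step 1: a family of Gaussian models.* Put $k'=L\lceil k/L\rceil$. Since $L=O(\log n)$, we have $k\le k'\le2k$ for large $n$. Fix an integer $\ell$ with $2\ell\ge\max(r,s_1,s_2)$. Let $\chi$ be the $2\ell$th derivative of a smooth function with compact support in $(0,1)$, normalized so that $\int\chi^2=1$. Define the bumps $\chi_j(t)=\chi(k't-j+1)$ for $1\le j\le k'$.

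Every linear combination $f$ of the bumps integrates to zero and satisfies
$$
\|f\|_{(u)}\lesssim k^u\|f\|_{(0)},\qquad|u|\le2\ell. \tag{A.10}
$$
For $u=\pm2\ell$ this follows from integration by parts and the disjointness of the supports. The other values of $u$ follow from Hölder's inequality.

Divide the bumps into $L$ layers of equal size. Let $\omega_0,\omega_1,\dots,\omega_{k'},\omega_y,\omega_w$ be signs, shared by all subjects. Let $\Psi_l$ be the sum of $\omega_j\chi_j$ over layer $l$. The $\Psi_l$ are orthogonal, with squared norm $1/L$. For each subject, take independent standard normal variables $V_0,\dots,V_L,V_w,V_y$, and set
$$
\begin{aligned}
X&=A\sum_{l=1}^L(V_l-V_{l-1})\Psi_l+A_0\omega_0V_*,\\
W&=V_w+c_w\omega_wV_0,\qquad Y=V_y+c_y\omega_yV_L .
\end{aligned} \tag{A.11}
$$
Here $A=\delta k^{-r}$ for a small constant $\delta$. Put $\bar V=(L+1)^{-1}\sum_{l=0}^LV_l$ and $\vartheta=c_w^2/(L+1+c_w^2)$. The other quantities are as follows.

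| Case | $c_y$ | $c_w$ | $A_0$ | $V_*$ |
|---|---|---|---|---|
| (a) | $\delta^2h_1$ | $\delta^2h_2$ | $0$ | $0$ |
| (b) | $\delta^2h_0$ | $\delta^2h_2$ | $\delta h_0$ | $V_L-\bar V-\vartheta(V_0-\bar V)$ |
| (c) | $\delta^2h_1$ | $\delta^2h_0$ | $\delta h_0$ | $V_0-\bar V$ |

In each case $V_*=\sum_lu_l^*V_l$, with $\sum_lu_l^*=0$ and $\sum_l|u_l^*|\le4$. Hence $\mathcal H=\{\sum_lu_lV_l:\sum_lu_l=0\}$.

After projection on $\mathcal H$, the residuals of $W$ and $Y$ are $V_w+c_w\omega_w\bar V$ and $V_y+c_y\omega_y\bar V$. By joint normality, $Y$ follows a linear model in $W$ and an element of $\mathcal H$, with a normal error that is independent of $(X,W)$ and has variance at most $2$. The coefficient of $W$ is
$$
\alpha_0=\omega_y\omega_w\,\frac{c_yc_w}{L+1+c_w^2}. \tag{A.12}
$$
The element of $\mathcal H$ in this regression, and the projection of $W$ on $\mathcal H$, are respectively
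$$
c_y\omega_y\{V_L-\bar V-\vartheta(V_0-\bar V)\}\quad\text{and}\quad c_w\omega_w(V_0-\bar V). \tag{A.13}
$$

*Step 2: the models belong to $\mathcal P$.* If $\sum_lu_l=0$, then $\sum_lu_lV_l=\langle f_u,X\rangle$ for
$$
f_u=\frac LA\sum_{l=1}^L\Big(\sum_{i\ge l}u_i\Big)\Psi_l .
$$
By (A.10), $\|f_u\|_{(s_i)}\lesssim k^{s_i}LA^{-1}\sum_l|u_l|$. So the first variable in (A.13) equals $\langle a,X\rangle$ with $\|a\|_{(s_1)}\lesssim\delta$ in cases (a) and (c). Likewise, the second has a coefficient function of $(s_2)$-norm $O(\delta)$ in cases (a) and (b).

In case (b), the first variable is represented by the constant function $\delta\omega_0\omega_y$. In case (c), the second is represented by the constant function $\delta\omega_0\omega_w$. Thus (1.1) and Assumptions 2 and 4 hold for small $\delta$.

For any $f$, duality and (A.10) give
$$
\sum_l\langle f,\Psi_l\rangle^2=\sup_{|u|=1}\Big\langle f,\sum_lu_l\Psi_l\Big\rangle^2\lesssim k^{2r}\|f\|_{(-r)}^2 .
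$$
Hence $E\langle f,X\rangle^2\lesssim\delta^2\|f\|_{(-r)}^2$. The fourth-moment conditions follow from normality. Finally, for $\xi\in\mathcal H$,
$$
\operatorname{Var}(\xi+cW)\ge\tfrac12\|\xi\|_2^2+(1-c_w^2)c^2,
$$
which gives Assumption 3. So every choice of signs gives a model in $\mathcal P$.

*Step 3: reduction to a graph.* Give the signs $\omega$ independent uniform priors. Reveal all measurement times and all magnitudes $|V_{il}|$, where $i$ indexes subjects and $0\le l\le L$. The graph has the following vertices:

- two terminals $y$ and $w$, carrying $\omega_y$ and $\omega_w$;
- a vertex $0$, carrying $\omega_0$, and the bumps $j$, carrying $\omega_j$;
- the pairs $(i,l)$, carrying $\operatorname{sign}V_{il}$.

All these signs are independent and uniform given what was revealed. The variable $Y_i$ is an observation on an edge between $y$ and $(i,L)$. The variable $W_i$ is an observation on an edge between $w$ and $(i,0)$.

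Consider a measurement of subject $i$ at a time in $[(j-1)/k',j/k')$, where bump $j$ is in layer $l$. Its signal has two terms that join $j$ to $(i,l-1)$ and $(i,l)$, and further terms that join $0$ to the vertices $(i,l')$. Split its noise into independent normal parts. Give variance $1/3$ to each of the first two terms, and variance $|u^*_{l'}|/12$ to the term with index $l'$. These variances sum to at most one. Reveal each noisy term separately, together with any unused noise. The original data are a function of what is now observed.

Lemma A.6 applies to this experiment. Let $N_{ij}$ count the times of subject $i$ in the $j$th interval. The opening probabilities of the edges from $(i,l)$ to one of its neighbors sum to at most $V_{il}^2$ times
$$
c_y^2\ \text{ for }y,\qquad c_w^2\ \text{ for }w,\qquad CmA_0^2\ \text{ for }0,\qquad CA^2N_{ij}\ \text{ for a bump }j. \tag{A.14}
$$

*Step 4: the terminals are unlikely to be connected.* All probabilities in this step are averaged over the times and magnitudes.

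First let $k=(nm)^{1/(4r)}$, so that we are in case (b) and $A=A_0$. An open path from $y$ to $w$ starts with two edges, leading through some $(i,L)$ to a bump or to $0$. Since $\sum_jN_{ij}=m$ and $EV_{iL}^4=3$,
$$
P(y\leftrightarrow w)\lesssim nc_y^2\,mA_0^2=\delta^6 .
$$

Now let $k=(nm^2)^{1/(4r+1)}$, and consider case (a) or (b). If $y\leftrightarrow w$, there is an open self-avoiding path
$$
y,\ (i_0,L),\ j_1,\ (i_1,l_1),\ \dots,\ j_p,\ (i_p,l_p),\ z,
$$
in which $j_1,\dots,j_p$ are bumps and $z\in\{0,w\}$. The second coordinate changes by at most one at each bump. So $p\ge L$ if $z=w$.

Each vertex $(i,l)$ on the path meets two of its edges, so the magnitudes contribute the factor $3^{p+1}$ to the expected product of the bounds (A.14). A multinomial factorial moment of the counts is at most the corresponding power of $m/k'$. The bumps are distinct, and $N_{ij}^2=N_{ij}(N_{ij}-1)+N_{ij}$. Therefore
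$$
E\prod_{u=1}^pN_{i_{u-1}j_u}N_{i_uj_u}\le\prod_{u=1}^p\left\{\frac{m^2}{k'^2}+\frac m{k'}\mathbf 1(i_u=i_{u-1})\right\}.
$$
Given $j_u$, there are two choices of $l_u$. The sum of the $u$th factor over $(j_u,i_u,l_u)$ is thus at most $2nm^2/k'+2m\le4nm^2/k$, because $k\le nm$. Each additional bump therefore multiplies our bound on the expected number of open paths by
$$
\varrho=CA^4nm^2/k=C\delta^4 .
$$
Choose $\delta$ so small that $\varrho\le1/e$. Since $nc_y^2c_w^2\le\delta^8\tau$ and $L\ge\log(e+\tau)$,
$$
P(y\leftrightarrow w)\lesssim nc_y^2\Big(mA_0^2\sum_{p\ge0}\varrho^p+c_w^2\sum_{p\ge L}\varrho^p\Big)\lesssim\delta^6+\delta^8\tau e^{-L}\lesssim\delta^6 .
$$
In case (c), the same argument applies with the path started at $w$.

For small $\delta$ we thus have $P(y\leftrightarrow w)\le1/4$. Lemma A.6 and Jensen's inequality give $E|E(\omega_y\omega_w\mid\text{data})|\le1/2$. Every guess of $\omega_y\omega_w$ is therefore wrong with probability at least $1/4$. By (A.12), every estimator has error at least $c_yc_w/(L+2)$ with probability at least $1/4$, for some choice of the signs. This is the required bound in each of the three cases. $\square$

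**Proof of Corollary 3.1.** By Theorems 3.1 and 3.2, uniform root-$n$ estimation is possible exactly when $\tau$ is bounded. Put $k_1=(nm^2)^{1/(4r+1)}$ and $k_2=(nm)^{1/(4r)}$. If $k=k_2$, then $\rho_1\le2(nm)^{-1/2}$. Considering the two possible values of $k$, we find
$$
\tau\asymp\frac1m+nk_1^{-2(2r+s_1+s_2)}+\sqrt{\frac nm}\,k_1^{-2(r+s)}+\sqrt{\frac nm}\,k_2^{-2(r+s_2)} .
$$
The four terms are fixed negative powers of $m/n^{\mu'}$, where $\mu'$ runs through the four entries of (3.3). $\square$

**Proof of Theorem 3.3.** We condition on the small blocks and use the notation of Lemma A.5 for the large block. By (A.7), (A.9) and Lemma A.4, there is $c>0$ such that, with probability tending to one,
$$
\|\zeta\|_2^2\le n^{-1-c},\qquad\|\zeta\|_\infty^2\le n^{-c}.
$$
We work on this event.

Now $N(G-1)/n\to1$, so (A.8) gives $B(f)\lesssim G^3\rho_1$ and $B(v)\lesssim G^3\rho_2$. The bias in (A.2) is $O(G^3\sqrt{\tau/n})=o(n^{-1/2})$. Since $\rho_i\ge(nm)^{-1/2}$, we also have $\rho_i\le\sqrt{n/m}\,\rho_i\le\tau$. Consequently
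$$
(1+\lambda)\{B(f)+B(v)\}\lesssim G^3\tau,\qquad M_f\lesssim1. \tag{A.15}
$$

Let $H_i$ be the average of $v\Delta\varepsilon$ over the pairs of group $i$. The variables $v_{N-i+1}^T\mathcal E_i-H_i$ are martingale differences. Put $u=v_{N-i+1}$ and $b=b_{i-1}$. The conditional variance of the $i$th difference is at most the second moment, for one pair, of
$$
(u^T\Delta x^{(1)}-v)(\Delta Y-b^T\Delta x^{(2)})+v(f-b^T\Delta x^{(2)}).
$$
By Lemma A.3 and (A.6), this is at most a constant times
$$
\Big(\|u^T\Delta x-v\|_2^2+\frac{|\Pi u|^2}m\Big)(1+b^TSb)+\|f-b^T\Delta x\|_2^2+\frac{|\Pi b|^2}m+\|\zeta\|_\infty^2 .
$$
Take expectations and average over $i$. By Lemma A.1(i)–(ii) and (A.15), the result is $O(G^3\tau+G^{-2}+n^{-c})$. After multiplication by $n/N\lesssim G$, it still tends to zero.

Let $R_{il}$ and $\varepsilon_{il}$ belong to member $l$ of group $i$, and let $\bar R_i$ be the group mean. Collecting the coordinates, we have shown that
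$$
\binom{\hat\alpha}{\hat\gamma}-c_0=\frac1N\sum_{i=1}^N\frac{\Sigma^{-1}}{G-1}\sum_{l=1}^G(R_{il}-\bar R_i)\varepsilon_{il}+o_p(n^{-1/2}). \tag{A.16}
$$
The $N$ summands are i.i.d. and centered. They have covariance $\sigma^2\Sigma^{-1}/(G-1)$ and bounded fourth moments. Lyapunov's condition holds at scale $\sqrt n$, because $n^2/N^3\to0$.

It remains to find the limit of $\Sigma$. By the subsequence criterion, it suffices to consider deterministic sequences with $\tilde\beta\to\beta_0$, $Q\to Q_0$, and $\tilde g'\to g'$ uniformly. Then $D$ converges in $L_2$ to $D_0=(W^T,g'(Z^T\beta_0)Z^TQ_0)^T$. Let $\mathcal M_n$ be the sum of $\mathcal H$ and the functions of the slice. We use two facts.

First, every element of $\mathcal M$ is a strong limit of elements of $\mathcal M_n$. Indeed, continuous functions of $Z^T\beta_0$ are dense among its square integrable functions, and the slices shrink.

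Second, every weak limit of a bounded sequence from the spaces $\mathcal M_n$ lies in $\mathcal M$. By (A.4), the two components of such a sequence are bounded, so they converge weakly along a subsequence. The component $\psi_n(z^T\tilde\beta)$ has zero distributional derivatives along the columns of $Q$. Its limit therefore has zero derivatives along the columns of $Q_0$. Since the ball is convex, the limit is a function of $z^T\beta_0$.

These facts imply that the projection of $D_0$ on $\mathcal M_n$ converges weakly to its projection on $\mathcal M$. Taking inner products with $D_0$ gives $\Sigma\to\bar Q^T\Omega\bar Q$, where $\bar Q=\operatorname{diag}(I_q,Q_0)$. This limit is positive definite by (A.5).

Finally, (A.9) and (A.16) give
$$
\hat\beta-\beta_0=Q(\hat\gamma-Q^T\beta_0)+o_p(n^{-1/2}).
$$
The limiting covariance of $\sqrt n(\hat\theta-\theta_0)$ is thus $\sigma^2\bar Q(\bar Q^T\Omega\bar Q)^{-1}\bar Q^T$. Since $\Omega(0,\beta_0^T)^T=0$, this equals $\sigma^2\Omega^+$ for every choice of $Q_0$. $\square$
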